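\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Area}{\mathrm{Area}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\iv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dehn spectra of free solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the non-abelian free solvable groups of finite rank and derived length $2$ or $3$ have quadratic Dehn spectrum. For every larger derived length, the spectrum lies between $(n/m)^2$ and $(n/m)^{2+\eps}$ for all $\eps>0$.
\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite generating set, and let ${\cal S}_m$ be the set of words of length at most $m$ that are trivial in $G$. For a word $w$ in the normal closure of ${\cal S}_m$, denote by $\Area_m(w)$ the least number of conjugates of elements of ${\cal S}_m$ whose product is freely equal to $w$. The {\em Dehn spectrum} of $G$, defined by Osin and Rybak \cite{OR}, is the function
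$$f_G(k,m,n)=\max\{\Area_m(w)\mid w\in\langle\!\langle{\cal S}_k\rangle\!\rangle,\ |w|\le n\},\qquad m\ge k.$$
One writes $f\preccurlyeq g$ if there is a positive integer $C$ such that
$$f(k,Cm,n)\le Cg(Ck,m,Cn)+Cn/m+C\quad\mbox{whenever }m\ge Ck,$$
and $f\sim g$ if $f\preccurlyeq g\preccurlyeq f$. Up to this equivalence, $f_G$ is a quasi-isometry invariant \cite{OR}. Thus it can serve as a Dehn function for groups that have no finite presentation.

It is shown in \cite{OR} that the spectrum is {\em linear}, $f_G\sim n/m$, for $C'(1/6)$-groups, for wreath products of finite groups with $\ZZ$, and for free Burnside groups of large odd exponent. It is {\em quadratic}, $f_G\sim(n/m)^2$, for finitely presented groups with quadratic Dehn function, in particular for $\ZZ^r$ with $r\ge2$. In general it is not equivalent to any function of $m$ and $n$ alone. Problem 6.4 of \cite{OR} asks for the Dehn spectra of finitely generated free solvable groups.

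We solve this problem for derived lengths $2$ and $3$, and we find the exponent of the spectrum for all derived lengths.

\begin{theorem}\label{th1}
Let $G$ be the free solvable group of finite rank $r\ge2$ and derived length $d\ge2$.

(1) If $d=2$ or $d=3$, then $f_G(k,m,n)\sim(n/m)^2$.

(2) For every $d$ and every $\eps>0$, we have $(n/m)^2\preccurlyeq f_G(k,m,n)\preccurlyeq(n/m)^{2+\eps}$.

(3) For every $d$, we have $f_G(k,m,n)\preccurlyeq(n/m)^2\log^2(n+1)$.
\end{theorem}

For $d\ge4$ this falls short of determining the equivalence class: we do not know whether the spectrum is exactly quadratic.

Most of the argument does not use solvability, and we obtain the following more general statement.

\begin{theorem}\label{th2}
Let $F$ be a free group of finite rank $r\ge2$, and let $N\ne1$ be a normal subgroup of $F$ with no non-trivial elements of length at most $2$. Then the estimates (2) and (3) hold for $G=F/[N,N]$. If $F/N$ has finite Assouad--Nagata dimension, or admits a bi-Lipschitz embedding in $L^1$, or equals $F/F''$, then $f_G(k,m,n)\sim(n/m)^2$.
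\end{theorem}

A relation of $F/[N,N]$ is a closed path in the Cayley graph of $Q=F/N$ that traverses every edge equally often in the two directions. A pairing of the opposite traversals is a chord diagram. (Chord diagrams are used to bound areas in \cite{OS}, in a different setting.) In Section 2 we use this diagram to decompose a consequence of ${\cal S}_m$ into relations of diameter $O(m)$ in $Q$ and of total length $O(n)$. The decomposition is a version of the layering method for approximating graphs by trees \cite{CD}.

A relation of small diameter can still be very long, and such relations are the main difficulty. Section 3 contains the elementary moves applicable to them. In Section 4 we divide a long relation into $O(t^2\log t)$ relations, each about $t$ times shorter. As with the loop division property of Gromov and Papasoglu \cite{Gr}, \cite{Pa}, iteration gives a polynomial bound, here with exponent $2+\eps$. In Section 5 we obtain a quadratic bound when $Q$ has enough Lipschitz maps to $\ell^1$. The hypothesis is a form of bounded average distortion \cite{Ra}, and the construction cuts cycles and cones them off, in the manner of \cite{FF}. In Section 6 we verify the hypothesis for free metabelian groups. For this we use the rule of Kent and Skorin-Kapov \cite{KS} and Jain and Vazirani \cite{JV} for sharing the length of a minimal spanning tree among its vertices. (Lipschitz properties of cost-sharing rules are studied in \cite{KY}.) The theorems are deduced in Section 7.

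\section{Flows and chord diagrams}

From now on $F$ and $N$ are as in Theorem \ref{th2}, $Q=F/N$ and $G=F/[N,N]$. The Cayley graph $\Gamma$ of $Q$ has no loops or multiple edges. We write $|xy|$ for the distance between two of its vertices.

A path $p$ in a graph defines an integral $1$-chain $[p]$, called its {\em flow}. We say that $p$ is {\em null} if $[p]=0$. A null path is closed. Since $N=\pi_1(\Gamma)$ and $N/[N,N]=H_1(\Gamma)$, a word is trivial in $G$ if and only if it labels null paths in $\Gamma$. The area of a null path is the area of its label.

The following observation underlies the known formula for the word length in $G$; see \cite{DLS}, \cite{MRUV}. We allow the edges of a graph to have arbitrary positive lengths. For a chain $v$, let $\|v\|$ be the total length of its edges, counted with multiplicities.

\begin{lemma}\label{euler}
Let $v$ be a finite integral $1$-chain with boundary $y-x$, where possibly $x=y$. Let $T$ be a connected subgraph of total length $|T|$ which contains $x$ and meets every edge of $v$. Then there is a path from $x$ to $y$ with flow $v$ and length at most $\|v\|+2|T|$.
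\end{lemma}

\proof Take the directed edges of $v$ with their multiplicities, and add every edge of $T$ in both directions. The resulting connected directed multigraph has an Euler trail from $x$ to $y$. \endproof

Let $p=e_1\dots e_n$ be a null path in $\Gamma$, with vertices $x_0,\dots,x_n$. A {\em chord diagram} for $p$ is a partition of $\{1,\dots,n\}$ into pairs $\{i,j\}$, the {\em chords}, such that $e_j=e_i\iv$. Two chords {\em cross} if their ends alternate.

\begin{lemma}\label{chords}
If the label of $p$ belongs to $\langle\!\langle{\cal S}_m\rangle\!\rangle$, then $p$ has a chord diagram with the following property: whenever $\{i,j\}$ crosses $\{i',j'\}$, both endpoints of $e_i$ are within distance $m$ of both endpoints of $e_{i'}$.
\end{lemma}

\proof If the label is $gRg\iv$ with $R\in{\cal S}_m$, pair the letters of $g$ with those of $g\iv$, and choose any chord diagram for $R$. The property is preserved when null paths are concatenated and when a subpath $ee\iv$ is inserted.

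It remains to consider the deletion of a subpath $e_ie_{i+1}=ee\iv$. If $\{i,i+1\}$ is a chord, we delete it. Otherwise we replace the chords $\{i,j\}$ and $\{i+1,j'\}$ by $\{j,j'\}$. These three chords correspond to the same undirected edge of $\Gamma$, and any chord crossing the new one crosses one of the old ones. \endproof

\begin{lemma}\label{height}
For a diagram as in Lemma \ref{chords}, there is a non-negative integer function $h$ on $\{0,\dots,n\}$ with $h(0)=h(n)=0$ and $|h(i)-h(i-1)|\le1$, such that:

(1) for every chord $\{i,j\}$ with $i<j$, we have $h(i-1)=h(j)$, $h(i)=h(j-1)$, and $h(t)\ge h(i)-m$ for $i\le t<j$;

(2) if $s\le t$ and $b=\min_{[s,t]}h$, then $|x_sx_t|\le h(s)+h(t)-2b+7m$.
\end{lemma}

\proof Call $i-1,i,j-1,j$ the {\em corners} of the chord $\{i,j\}$. We make $\{0,\dots,n\}$ into an auxiliary graph. Join consecutive integers by edges of length $1$. Join $0$ to $n$ by an edge of length $0$. For every chord $\{i,j\}$, join $i-1$ to $j$ and $i$ to $j-1$ by edges of length $0$. Finally, for every two crossing chords, join each corner of one to each corner of the other by an edge of length $m$. Let $\Delta$ be the resulting pseudometric, and put $h(t)=\Delta(0,t)$. Then $|x_sx_t|\le\Delta(s,t)$, and the equalities in (1) are clear.

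Fix a chord $\{i,j\}$ with $i<j$, and let $J=[i,j-1]$. We claim that every auxiliary edge leaving $J$ has an end $z$ with $\Delta(z,i)\le m$. All corners of $\{i,j\}$ and of the chords crossing it satisfy this inequality. Any other chord has all its corners in $J$ or all of them outside $J$, and a chord of the first kind cannot cross one of the second kind. The claim follows.

Since $0\notin J$, a shortest path from $0$ to $t\in J$ passes through such a vertex $z$. From $h(t)=h(z)+\Delta(z,t)$ we obtain
\begin{equation}\label{neck}
h(t)\ge h(i)-m,\qquad \Delta(i,t)\le h(t)-h(i)+2m\qquad(t\in J).
\end{equation}
This completes the proof of (1).

For (2), we may assume that $x_s\ne x_t$. The support of $[e_{s+1}\dots e_t]$ contains a path $q$ from $x_s$ to $x_t$. Up to orientation, each edge of $q$ is some $e_i$ with $s<i\le t$ whose partner $j$ satisfies $j>t$ or $j\le s$. In the first case (\ref{neck}) gives $|x_ix_t|\le h(t)-b+2m$. In the second case $x_j=x_{i-1}$ and $h(j)=h(i-1)\ge b$, so it gives $|x_{i-1}x_s|\le h(s)-b+2m$. Thus the vertices of $q$ are covered by the balls of radii $h(s)-b+2m+1$ and $h(t)-b+2m+1$ about $x_s$ and $x_t$, respectively. These balls are therefore at distance at most $1$, and $4m+3\le7m$. \endproof

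\begin{lemma}\label{local}
A word of length $n$ in $\langle\!\langle{\cal S}_m\rangle\!\rangle$ is freely equal to a product of conjugates of the labels of at most $n/m+2$ null paths. The vertex set of each of these paths has diameter at most $34m$, and the sum of their lengths is at most $35n$.
\end{lemma}

\proof Let $p$ be a path with the given label, and take $h$ from Lemma \ref{height}. For $\theta\in\{1,\dots,m\}$ and $l\ge-1$, put $a_l=\theta+lm$. An {\em $l$-excursion} is a maximal interval of $\{0,\dots,n\}$ on which $h\ge a_l$. The only $(-1)$-excursion is $[0,n]$. For $l\ge0$, we have $h=a_l$ at both ends of an $l$-excursion, and the excursion is preceded by a step from $a_l-1$ to $a_l$. So we can choose $\theta$ for which there are at most $n/m$ excursions with $l\ge0$ in total.

Let $l\ge0$, let $I$ be an $(l-1)$-excursion, and let $o$ be the vertex of $p$ at its beginning. By Lemma \ref{height}(1), the partner of an edge lying in an $l$-excursion inside $I$ also lies in an $l$-excursion inside $I$. Hence the $l$-excursions $[s,t]\subset I$ have total flow zero. In particular, their initial vertices $x_s$ and their terminal vertices $x_t$ form the same multiset. By Lemma \ref{height}(2), these vertices are within distance $8m$ of $o$. For each of them choose a geodesic $\gamma_x$ from $o$ to $x$, depending only on $l$, $I$ and $x$. Call $\gamma_{x_s}\iv\gamma_{x_t}$ the {\em detour} of $[s,t]$. The detours of the $l$-excursions inside $I$ also have total flow zero.

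Let $p_l$ be obtained from $p$ by replacing all $l$-excursions with their detours. Then $p_l=p$ for large $l$, and $p_0$ is a null path within distance $16m$ of $x_0$. The paths $p_{l+1}$ and $p_l$ agree outside the $(l-1)$-excursions. Let $u$ and $v$ be their subpaths corresponding to one such excursion $I$. Both have the same flow as the part of $p$ over $I$, so $uv\iv$ is null. The vertices of $p$ that remain in $u$ or $v$ have $h\le a_{l+1}$, so they are within distance $9m$ of $o$. Therefore $uv\iv$ stays within distance $17m$ of $o$.

The label of $p$ is a product of conjugates of the labels of $p_0$ and of the paths $uv\iv$. There are at most $n/m+2$ factors. An edge of $p$ occurs in them at most three times, and a detour occurs twice. So their total length is at most $3n+2\cdot16m\cdot n/m=35n$. \endproof

\section{Routes in a bounded set}

In Sections 3--5, $V$ is a finite subset of $Q$ of diameter at most $D$, where $D\ge1$. A {\em route} is a path in the complete graph on $V$, in which the {\em step} $(x,y)$ has length $|xy|$. Steps of the form $(x,x)$ are omitted whenever they arise. The length of a route $w$ is denoted by $|w|$, and its flow is taken in the complete graph.

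Replace the steps by fixed geodesics of $\Gamma$, with mutually inverse geodesics for opposite steps. This turns null routes into null paths of the same length, and so defines their areas. Conversely, a null path in $\Gamma$ with vertices in $V$ is a null route.

An {\em exchange} replaces a subroute $u$ by a route $u'$ with the same endpoints and the same flow. The {\em size} of the exchange is $|u|+|u'|$. It changes the area by at most the area of the null route $u(u')\iv$. Insertions and deletions of backtracks do not change the area.

\begin{lemma}\label{grid}
Let $v_{ij}$ be chains, where $1\le i\le p$ and $1\le j\le q$. Let $A_i^j$ and $B_j^i$ be closed routes at a point $c$ such that
$$[A_i^j]=\sum_{j'\ge j}v_{ij'},\qquad [B_j^i]=\sum_{i'\ge i}v_{i'j}.$$
If all these routes have length at most $b$, then $A_1^1\dots A_p^1$ can be transformed into $B_1^1\dots B_q^1$ by $pq$ exchanges of size at most $4b$.
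\end{lemma}

\proof Let $A_i^{q+1}$ and $B_j^{p+1}$ be empty. The routes $A_i^jB_j^{i+1}$ and $B_j^iA_i^{j+1}$ have equal flows. The corresponding exchanges for $i=p,\dots,1$ turn $A_1^j\dots A_p^j$ into $B_j^1A_1^{j+1}\dots A_p^{j+1}$. Do this for $j=1,\dots,q$. \endproof

\begin{lemma}\label{reorder}
A product of closed routes at $c$, of total length at most $L$, can be reordered arbitrarily using backtracks and at most $(3L/D+1)^2$ exchanges of size at most $20D$.
\end{lemma}

\proof Cut each factor into subroutes with lengths in $[D,2D)$ and a remainder shorter than $D$. Insert a backtrack to $c$ at every cut. We obtain closed routes of length at most $4D$ and of total length at most $3L$.

In each of the two orders, group these routes into at most $3L/D+1$ consecutive blocks of length at most $5D$. Let $v_{ij}$ be the total flow of the routes lying in the $i$-th block of the first order and in the $j$-th block of the second. Now apply Lemma \ref{grid}, where $A_i^j$ and $B_j^i$ are the corresponding subproducts of the blocks. \endproof

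\section{How a long null route is divided}

Here we make no assumption about $V$. We will cancel opposite steps gradually. A cancelled pair may still be needed to keep a route connected, so we retain it and mark it.

A {\em marking} of a closed route is a set of disjoint pairs of opposite steps. The steps in these pairs are {\em dead}, and the others are {\em live}. The flow of the route is the sum of its live steps.

\begin{lemma}\label{chop}
Let $a\ge4D$, and let $u$ be a marked closed route at $c$ with $|u|\le8a$. There are marked closed routes at $c$, each of length at most $3a$, whose flows add up to $[u]$. Together they consist of the live steps of $u$, the dead pairs of $u$, and new live steps of total length at most $40D$ between vertices of $u$.
\end{lemma}

\proof The live steps can be partitioned into closed routes, and every dead pair is a closed route with two steps. The union of all these routes is connected. Splicing them into one another at common vertices, starting at $c$, we arrange the steps of $u$ into a closed route at $c$ in which no two dead pairs cross.

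Suppose this route is longer than $3a$. Call a subroute {\em full} if it contains both steps or neither step of each dead pair. Among the full subroutes of length at least $a$, choose one, say $z$, with the fewest steps. If the first step of $z$ is live, its removal leaves a full subroute. If the first step is paired with the last, the removal of both leaves a full subroute. Otherwise $z$ is a product of two shorter full subroutes. In every case minimality gives $|z|\le2a$.

Let $z$ go from $x$ to $y$. Split off the closed route $(c,x)z(y,c)$, which has length at most $3a$, and replace $z$ by $(x,c)(c,y)$ in the remainder. The total flow is unchanged, and the new steps have total length at most $4D$. The remainder becomes shorter by at least $a-2D\ge a/2$, and its dead pairs still do not cross. After at most ten such operations its length is at most $3a$. \endproof

\begin{lemma}\label{divide}
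Let $t\ge3$ be an integer, $M=\lceil5t^2\ln t\rceil$ and $n\ge100MtD$. A null route $w$ of length at most $n$ can be made empty using backtracks, at most $49M(n/D)^2$ exchanges of size at most $20D$, and at most $M+6t^2$ exchanges of size at most $44n/t$.
\end{lemma}

\proof Put $a=n/t$, and let $c$ be the base point of $w$. Partition the steps of $w$ into pairs of opposite steps, and call these the {\em original pairs}. Inserting at most $t$ backtracks to $c$, we write $w$ as a product of closed routes at $c$ of length at most $3a$. At first all steps are live.

We perform $M$ rounds. After each round we again have a product of marked closed routes at $c$ of length at most $3a$. Its vertices are vertices of $w$, and its steps other than the original ones have total length at most $2tD+40MD\le a$. In particular, the product has length at most $2n$. So it can be grouped into at most $3t$ consecutive {\em blocks} of length at most $4a$.

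In a round, choose one or two blocks whose union contains the largest total length of live original pairs. There are at most $5t^2$ choices, and every pair lies in one of them. Hence we capture at least the fraction $1/(5t^2)$ of the total length of live original pairs. Bring the chosen blocks together by Lemma \ref{reorder}. This takes at most $(6n/D+1)^2\le49(n/D)^2$ exchanges of size at most $20D$. Declare dead all original pairs lying in the union of the blocks, and apply Lemma \ref{chop} to this union. This takes one exchange of size at most $17a$.

After $M$ rounds the live original pairs have total length at most $n\exp(-M/(5t^2))\le a$. Thus all the live steps together have length at most $2a$.

Let $A_1,\dots,A_p$ be the final blocks, $p\le3t$. Cut the initial route $w$ into subroutes $w_1,\dots,w_q$ of length at most $2a$, with $q\le2t$. Consider the subgraph formed by all the live steps, and assign each of its components to one of the subroutes $w_j$ that it meets. Let $v_{ij}$ be the sum of the live steps of $A_i$ in the components assigned to $w_j$. Since different components have no common vertices, each $v_{ij}$ has zero boundary. Moreover, $\sum_jv_{ij}=[A_i]$ and $\sum_iv_{ij}=0$.

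We now construct the routes required in Lemma \ref{grid}. The chains they must represent have norm at most $2a$. Lemma \ref{euler}, with $T$ the graph of $A_i$, gives routes $A_i^j$ of length at most $10a$, and we can take $A_i^1=A_i$. Next let $T$ be the union of $w_j$, the components assigned to $w_j$, and a step from $c$ to $w_j$. Then $|T|\le5a$, so we get routes $B_j^i$ of length at most $12a$. We can take $B_j^1$ empty. Lemma \ref{grid} now makes $A_1\dots A_p$ empty by at most $6t^2$ exchanges. Each involves two routes of each kind, so its size is at most $44a$. \endproof

\begin{lemma}\label{almost}
For every $\eps>0$ there is an integer $K$, depending only on $\eps$, such that every null route $w$ satisfies
$$\Area_{KD}(w)\le1+K(|w|/D)^{2+\eps}.$$
\end{lemma}

\proof Choose $t$ so large that $(M+6t^2)(44/t)^{2+\eps}\le1/2$, and put $K=100Mt$. Let $\alpha(n)$ be the supremum of $\Area_{KD}$ over the null routes of length at most $n$. Then $\alpha(n)\le1$ for $n\le KD$. For $n>KD$, we have $D\le44n/t<n$, and Lemma \ref{divide} gives
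$$\alpha(n)\le(M+6t^2)\,\alpha(44n/t)+49M(n/D)^2.$$
Since $49M\le K/2$, induction gives $\alpha(n)\le K(n/D)^{2+\eps}$ for all $n\ge D$. \endproof

\section{Areas of routes in spread spaces}

Let $\lambda\ge1$. We call a finite metric space $V$ {\em $\lambda$-spread} if it has the following property. Whenever a probability measure $\mu$ on $V$ and a number $\rho>0$ satisfy
\begin{equation}\label{far}
(\mu\times\mu)\{(x,y):|xy|>\rho\}\ge1/10,
\end{equation}
there is a $\lambda$-Lipschitz map $\varphi:V\to\ell^1$ with
\begin{equation}\label{spread}
(\mu\times\mu)\{(x,y):\|\varphi(x)-\varphi(y)\|\ge\rho\}\ge1/100.
\end{equation}

Put $\delta=1/250$. All balls below are closed balls in $V$. For a partition ${\cal P}$ of $V$, let $s({\cal P})=1-\sum_{P\in{\cal P}}\mu(P)^2$. This is the probability that ${\cal P}$ separates two independent $\mu$-random points.

\begin{lemma}\label{partition}
Let $V$ be $\lambda$-spread and $\rho>0$. Suppose that $\mu(B(o,\rho))\ge9/10$, while every ball of radius $\rho/2$ has measure less than $9/10$. Then there is a random partition ${\cal P}$ of $V$ into three parts, possibly empty, such that:

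(1) two of the parts lie in $B(o,2\rho)$;

(2) any points $x,y$ are separated with probability at most $3\lambda|xy|/\rho$;

(3) $s({\cal P})\ge\delta/4$ with probability at least $\delta/4$.
\end{lemma}

\proof Inequality (\ref{far}) holds with $\rho/2$ in place of $\rho$. Let $\varphi=(\varphi_i)$ be the corresponding map. On every coordinate axis take an independent Poisson process of intensity $2/\rho$. Count the Poisson points between $0$ and $\varphi_i(x)$ on the $i$-th axis, and let $S$ be the set of those $x$ for which the sum of these counts is odd. Then $S$ separates $x$ from $y$ with probability
$$\tfrac12\bigl(1-\exp(-4\|\varphi(x)-\varphi(y)\|/\rho)\bigr).$$
This is at most $2\lambda|xy|/\rho$, and it is at least $2/5$ if $\|\varphi(x)-\varphi(y)\|\ge\rho/2$. So $S$ separates two $\mu$-random points with probability at least $\delta$.

Let $B$ be the ball about $o$ whose radius is uniform in $[\rho,2\rho]$, and put ${\cal P}=\{B\cap S,\,B\setminus S,\,V\setminus B\}$. Properties (1) and (2) follow. A pair separated by $S$ but not by ${\cal P}$ lies outside $B$, and
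$$\mu(V\setminus B)^2\le2\mu(B)\mu(V\setminus B)\le s({\cal P}).$$
Hence the expectation of $s({\cal P})$ is at least $\delta/2$. As $s({\cal P})\le1$, this implies (3). \endproof

\begin{lemma}\label{quadratic}
There is an absolute constant $K_0$ such that, if $V$ is $\lambda$-spread, then every null route $w$ satisfies
$$\Area_{20D}(w)\le1+K_0(\lambda|w|/D)^2.$$
\end{lemma}

\proof Let $w$ be a null route based at $c$. Its steps incident with $c$ are called {\em spokes}, and its other steps are {\em inner}. Put $\Lambda=6400\lambda/\delta^2$. An inner step $(x,y)$ places mass $\Lambda|xy|/2$ at each of $x$ and $y$. A spoke between $c$ and $x$ places mass $|cx|$ at $x$. The total mass $\Psi=\Psi(w)$ is the {\em weight} of $w$. We have $|w|\le\Psi\le\Lambda|w|$, and the total length $H$ of the inner steps is at most $\Psi/\Lambda$. It suffices to prove that
\begin{equation}\label{goal}
\Area_{20D}(w)\le1+K_1(\Psi/D)^2,\qquad K_1=32000/\delta.
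\end{equation}
This is clear if $\Psi\le D$. Otherwise we reduce it to the same inequality for routes whose weights are smaller by a fixed factor. We use two operations.

\medskip
{\bf Splitting.} Given a partition of $V$, call an inner step $(x,y)$ {\em cut} if its ends lie in different parts. Let $\sigma$ be the sum of $|xc|+|yc|$ over the cut steps. Inserting backtracks, replace each cut step by the route $(x,c,x,y,c,y)$. We get a product, of length $|w|+2\sigma$, of triangles $(c,x,y,c)$ and of closed routes at $c$ whose other vertices lie in a single part. Since $w$ is null, the triangles occur in mutually inverse pairs, and the routes belonging to any one part have a null product.

One application of Lemma \ref{reorder} therefore replaces $w$ by a product of null routes, one for each part. The mass at a point increases by at most the length of the new spokes at that point. These increases add up to at most $\sigma$.

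\medskip
{\bf Moving the base point.} Let $u$ be a null route at $c$ whose other vertices lie in $B(o,|oc|/2)$, where $o\ne c$. Replace every occurrence of $c$ by $o$, and denote the resulting null route by $u'$. Each segment $(c,x,\dots,y,c)$ of $u$ between successive visits to $c$ equals, up to backtracks,
$$(c,x,o,c)\,(c,o,x,\dots,y,o,c)\,(c,o,y,c).$$
We have $|xo|\le|xc|$ and $|oc|\le2|xc|$, and likewise for $y$. So all these factors have total length at most $7|u|$. The triangles again occur in inverse pairs, and the product of the middle factors is conjugate to $u'$. Thus one application of Lemma \ref{reorder} replaces $u$ by a conjugate of $u'$. The mass does not increase at any point, and the mass at $o$ becomes zero.

\medskip
Now let $\mu$ be the mass distribution of $w$ divided by $\Psi$. Choose a ball $B(o,\rho)$ of least radius with $\mu(B(o,\rho))\ge9/10$. We first bring the base point close to $o$.

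\medskip
{\bf Case 1:} $|oc|\le10\rho$. Put $w'=w$, $c'=c$ and $\sigma_1=0$. Here $\rho>0$, because $\mu(\{c\})=0$.

\medskip
{\bf Case 2:} $|oc|>10\rho$. Let $U$ be the ball about $o$ whose radius is uniform in $[|oc|/4,|oc|/2]$. An inner step $(x,y)$ is cut by $\{U,V\setminus U\}$ with probability at most $4|xy|/|oc|$. If it is cut, then $|xc|+|yc|\le3|oc|+|xy|$. So we can fix $U$ for which the corresponding sum $\sigma_1$ is at most $13H$. Split $w$ by this partition, and move the base point of the route belonging to $U$ to $c'=o$. Denote the result by $w'$.

If $\rho=0$, then at least $9/10$ of the original mass was at $o$, and it has disappeared. The two resulting routes then have total weight at most $\Psi/10+\sigma_1\le\Psi/2$, and we do nothing more.

\medskip
Suppose that $\rho>0$. In both cases $|oc'|\le10\rho$, and the inner steps of $w'$ are inner steps of $w$. Apply Lemma \ref{partition} to $\mu$, and split $w'$ by ${\cal P}$. A cut step $(x,y)$ has an end in $B(o,2\rho)$, so $|xc'|+|yc'|\le24\rho+|xy|$. The corresponding sum $\sigma_2$ therefore has expectation at most $73\lambda H$. By Markov's inequality and Lemma \ref{partition}(3), we can fix ${\cal P}$ with
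$$s({\cal P})\ge\delta/4,\qquad\sigma_2\le300\lambda H/\delta.$$
Then $\sigma_1+\sigma_2\le400\lambda H/\delta\le\delta\Psi/16$.

We have obtained at most four null routes $w_i$. They correspond to the parts $P_i$ of a partition refining ${\cal P}$. (In Case 2, note that $B(o,2\rho)\subset U$.) Their weights satisfy $\Psi(w_i)\le\mu(P_i)\Psi+\nu_i$, where $\nu_i\ge0$ and $\sum\nu_i\le\delta\Psi/16$. By the triangle inequality in Euclidean space,
$$\Bigl(\sum\Psi(w_i)^2\Bigr)^{1/2}\le\bigl(\sqrt{1-\delta/4}+\delta/16\bigr)\Psi\le(1-\delta/16)\Psi.$$
In particular, $\sum\Psi(w_i)^2\le(1-\delta/16)\Psi^2$. This also holds for the two routes obtained when $\rho=0$.

Lemma \ref{reorder} was used at most three times, for total lengths at most $2\Psi$, $14\Psi$ and $2\Psi$. As $\Psi>D$, it required at most $(7^2+43^2+7^2)(\Psi/D)^2=1947(\Psi/D)^2$ exchanges. Applying (\ref{goal}) to the routes $w_i$, we get
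$$\Area_{20D}(w)\le4+\bigl(1947+K_1(1-\delta/16)\bigr)(\Psi/D)^2\le K_1(\Psi/D)^2,$$
since $K_1\delta/16=2000$. This proves (\ref{goal}). \endproof

\section{Spread subsets of groups}

We call $Q$ {\em spread} if all its finite subsets are $\lambda$-spread for the same $\lambda$.

\begin{lemma}\label{easy}
(1) There is an absolute constant $C$ such that every metric space with at most $n$ points is $C\log(n+1)$-spread.

(2) If $Q$ admits a bi-Lipschitz embedding in $L^1$ or has finite Assouad--Nagata dimension, then $Q$ is spread.
\end{lemma}

\proof Any map that does not decrease distances turns (\ref{far}) into (\ref{spread}). By Bourgain's theorem \cite{Bo}, an $n$-point metric space has such a map to $\ell^1$ with Lipschitz constant $O(\log(n+1))$. This proves (1). The first half of (2) follows in the same way, because finite subsets of $L^1$ embed isometrically in $\ell^1$.

Finite Assouad--Nagata dimension means that there are constants $\nu$ and $c$ with the following property. For every $\rho>0$, the space $Q$ has a cover of multiplicity at most $\nu$ by sets $U$ of diameter at most $\rho$, such that each ball of radius $\rho/c$ lies in some $U$. Define $\varphi$ by the coordinates $\varphi_U(x)=\min\{\rho,\,c\cdot\mathrm{dist}(x,Q\setminus U)\}$. This map is $2\nu c$-Lipschitz. Every vector $\varphi(x)$ has a coordinate equal to $\rho$, and $\varphi(x)$, $\varphi(y)$ have disjoint supports if $|xy|>\rho$. \endproof

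For the free metabelian group we need a lemma on minimal spanning trees. Let $X$ and $R\ne\emptyset$ be finite subsets of the Euclidean space $\RR^r$. Denote by $L(X,R)$ the least length of a forest on $X\cup R$ in which every component contains exactly one point of $R$. For $s>0$, join the points of $X\cup R$ that are at distance at most $s$, and let $C_s(z)$ be the component of $z$. Following \cite{KS} and \cite{JV}, define the {\em share} of $z\in X$ by
$$\xi^{X,R}(z)=\int_{\{s>0\,:\,C_s(z)\cap R=\emptyset\}}\frac{ds}{\#C_s(z)}.$$
Points outside $X$ have share zero. The sum of all shares is the integral of the number of components disjoint from $R$. By Kruskal's algorithm, it equals $L(X,R)$.

\begin{lemma}\label{shares}
Suppose that $R$ has at most three points, its diameter is at most $1$, and $v\in R$. Then
$$\|\xi^{X,\{v\}}-\xi^{X\setminus R,\,R}\|\le3^{r+1},$$
where the norm is that of $\ell^1$.
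\end{lemma}

\proof A component for $(X\setminus R,R)$ that misses $R$ is also a component for $(X,\{v\})$ that misses $v$. Hence the first vector dominates the second in every coordinate, and the norm equals $L(X,\{v\})-L(X\setminus R,R)$.

Take a minimal forest for $(X\setminus R,R)$. If distinct points $z,z'$ are joined in it to the same point $u\in R$, then $|z-z'|\ge\max\{|z-u|,|z'-u|\}$ by minimality. So the angle between these edges is at least $\pi/3$. The unit vectors in the directions of the edges at $u$ are thus at mutual distances at least $1$. A comparison of volumes shows that there are at most $3^r$ of them.

Reattach to $v$ all edges ending in $R\setminus\{v\}$, and join the points of $(X\cap R)\setminus\{v\}$ to $v$. We get a spanning tree of $X\cup\{v\}$, and the length has increased by at most $2\cdot3^r+2\le3^{r+1}$. \endproof

\begin{lemma}\label{metabelian}
The free metabelian group $Q=F/F''$ is spread.
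\end{lemma}

\proof Apply the description of Section 2 to the subgroup $F'$. An element $x\in Q$ is determined by the flow $f_x$ of a path in the grid $\ZZ^r$ from $0$ to the image $\pi(x)$ of $x$. We identify the positively oriented edges of the grid with their midpoints in $\RR^r$.

Let a measure $\mu$ on a finite subset of $Q$ and a number $\rho$ satisfy (\ref{far}). For every edge $e$, let $f^*(e)$ be a most probable value of $f_x(e)$ with respect to $\mu$. Then $f^*$ has finite support, and every value of $f_x(e)$ other than $f^*(e)$ has probability at most $1/2$. For any $x\in Q$ put
$$X_x=\{e\mid f_x(e)\ne f^*(e)\},\qquad L(x)=L(X_x,\{\pi(x)\}).$$
Define a vector $\xi_x$ whose coordinates are indexed by pairs consisting of an edge and an integer. For $e\in X_x$, its coordinate $(e,f_x(e))$ equals $\xi^{X_x,\{\pi(x)\}}(e)$. All its other coordinates are zero. Thus $\|\xi_x\|=L(x)$.

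Let $x$ and $y$ be adjacent in $Q$, and let $e$ be the edge between $\pi(x)$ and $\pi(y)$. Then $\|f_x-f_y\|=1$, and the two flows differ only at $e$. For $R=\{\pi(x),\pi(y),e\}$, we have $X_x\setminus R=X_y\setminus R$. Applying Lemma \ref{shares} twice, we get $\|\xi_x-\xi_y\|\le2\cdot3^{r+1}$. Hence the map
$$\varphi(x)=12c\,(f_x,\xi_x)\in\ell^1\oplus\ell^1,\qquad c=2(\sqrt r+2),$$
is Lipschitz on $Q$, with a constant depending only on $r$.

To check (\ref{spread}), take arbitrary $x,y\in Q$. The support of $f_y-f_x$ lies in $X_x\cup X_y$. In a minimal spanning tree of $X_x\cup\{\pi(x)\}$, move every midpoint to the initial vertex of its edge, and replace the segments by shortest paths in the grid. A segment of length $s$, where necessarily $s\ge1/2$, becomes a path of length at most $\sqrt r\,s+1\le cs/2$. Do the same for $y$, and add a shortest path from $\pi(x)$ to $\pi(y)$. The latter has length at most $\|f_x-f_y\|$. Applying Lemma \ref{euler} to the resulting connected subgraph and the chain $f_y-f_x$, we obtain
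$$|xy|\le3\|f_x-f_y\|+cL(x)+cL(y).$$
By (\ref{far}), one of the events $\|f_x-f_y\|>\rho/9$ and $L(x)>\rho/(3c)$ has probability at least $1/30$. In the first case (\ref{spread}) follows at once.

In the second case, fix $x$ with $L(x)>\rho/(3c)$, and let $y$ be $\mu$-random. Let $Z$ be the sum of the coordinates $(e,f_x(e))$ of $\xi_x$ for which $f_y(e)\ne f_x(e)$. These coordinates vanish in $\xi_y$, so $\|\xi_x-\xi_y\|\ge Z$. We have $Z\le L(x)$, and the expectation of $Z$ is at least $L(x)/2$ by the choice of $f^*$. Therefore $Z\ge L(x)/4>\rho/(12c)$ with probability at least $1/3$. So $\|\varphi(x)-\varphi(y)\|\ge\rho$ on a set of pairs of measure at least $1/90$. \endproof

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{lemma}\label{lower}
We have $(n/m)^2\preccurlyeq f_G(k,m,n)$.
\end{lemma}

\proof The group $N=\pi_1(\Gamma)$ is not cyclic, so $\Gamma$ has two simple cycles with different edge sets. Choose an edge $e$ of the first that is not in the second, and an edge $e'$ of the second that is not in the first. Let $u,v\in N$ label closed paths at $1$ whose flows are these two cycles.

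Given a word, record the values on $e$ and $e'$ of the flows of its prefixes, read from the vertex $1$. This produces a path in $\ZZ^2$ that is no longer than the word, and that is closed if the word lies in $[N,N]$. The signed area enclosed by this path is a homomorphism $[N,N]\to\ZZ$. Its absolute value is at most $m^2$ on any conjugate of an element of ${\cal S}_m$, and it is $n^2$ on $[u^n,v^n]$.

Put $C=2|u|+2|v|$. The word $[u^n,v^n]$ has length at most $Cn$, and it lies in the normal closure of $[u,v]\in{\cal S}_C$. Hence $f_G(Ck,m,Cn)\ge(n/m)^2$ for $m\ge Ck$. \endproof

{\bf Proof of Theorem \ref{th2}.} The lower bound is Lemma \ref{lower}. For the upper bounds, let $w\in\langle\!\langle{\cal S}_k\rangle\!\rangle$, $|w|\le n$ and $m\ge k$. Then $w\in\langle\!\langle{\cal S}_m\rangle\!\rangle$. Lemma \ref{local} decomposes $w$ into at most $n/m+2$ null paths $q_i$ with $\sum|q_i|\le35n$. Each $q_i$ is a null route in its own vertex set, which has diameter at most $D=34m$ and at most $35n$ points.

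Summing the estimates of Lemma \ref{almost}, we get
$$\Area_{34Km}(w)\le n/m+2+K(2n/m)^{2+\eps}.$$
This proves that $f_G\preccurlyeq(n/m)^{2+\eps}$. If the vertex sets of all the paths $q_i$ are $\lambda$-spread, then Lemma \ref{quadratic} gives
$$\Area_{680m}(w)\le n/m+2+K_0\lambda^2(2n/m)^2.$$
By Lemma \ref{easy}(1) we can always take $\lambda=O(\log(n+1))$, which proves the estimate (3). In the three cases listed in the theorem, $\lambda$ can be taken constant by Lemmas \ref{easy}(2) and \ref{metabelian}. Then $f_G\preccurlyeq(n/m)^2$. \qed

\medskip

{\bf Proof of Theorem \ref{th1}.} Let $N=F^{(d-1)}$ be the $(d-1)$-th derived subgroup of $F$, so that $G=F/[N,N]$. Since $1\ne N\subset F'$, Theorem \ref{th2} applies and gives (2) and (3). If $d=2$, then $F/N=\ZZ^r$ embeds isometrically in $L^1$. If $d=3$, then $F/N=F/F''$. In both cases Theorem \ref{th2} gives (1). \qed

\end{document}
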